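# Quasiperiodic solutions of scalar field equations: any number of frequencies, and full transverse decay for the pure power

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poláčik and Valdebenito constructed positive solutions of $\Delta u+f(u)=0$ on $\mathbb R^{N+1}$ that decay in $N-1$ variables, are periodic in one, and are quasiperiodic with two frequencies in the last. We obtain any number of frequencies, prescribe the period outside a null set, and cover every power nonlinearity for which the underlying ground state exists. We then remove the periodic variable: for every $N\ge2$ and every $p$ slightly above $\frac{N+3}{N-1}$, the equation $\Delta u-u+u^p=0$ has positive solutions that decay in $N$ variables and are quasiperiodic in the last. For these exponents this solves an open problem of Poláčik and Valdebenito.

## 1. Introduction

We study positive solutions of
$$\Delta u+f(u)=0,\qquad z=(x,y)\in\mathbb R^N\times\mathbb R,\quad N\ge2,\tag{1.1}$$
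where $\Delta$ is the full Laplacian and $f(0)=0>f'(0)$. Write $x=(x',x_N)$. The model case is
$$\Delta u-u+u^p=0.\tag{1.2}$$

We call $u$ *quasiperiodic with $n$ frequencies* if $u(\cdot,y)=\mathcal U(y\omega)$, where $\mathcal U:\mathbb T^n\to C_b(\mathbb R^N)$ is continuous, $\omega\in\mathbb R^n$ is rationally independent, and the functions $y\mapsto\mathcal U(\phi+y\omega)$ are distinct for distinct $\phi$. The last condition says that the Cauchy data $(u,u_y)$ embed the torus, as in the construction of [PV2]. It ensures that $n$ cannot be lowered.

We use the following hypothesis from [PV2].

**(G)** The equation $\Delta_{x'}\varphi+f(\varphi)=0$ has a positive radial decaying solution on $\mathbb R^{N-1}$. On radial functions, $-\Delta_{x'}-f'(\varphi)$ has trivial kernel and exactly one negative eigenvalue, $-\omega_0^2$.

For (1.2), (G) holds exactly when $1<p<(N+1)/(N-3)_+$; see [Kw].

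### Previous results

Solutions periodic in $y$ go back to Dancer [D]. The best results I know on quasiperiodic solutions are the following.

* Assume (G) and $f\in C^m(\mathbb R)$ with $m>14+N/2$. The main theorem of [PV2] gives uncountably many positive solutions that decay in $x'$, are periodic in $x_N$, and have two frequencies in $y$. The period cannot be prescribed. For (1.2), $p$ must be an integer or large, so no exponent is covered when $N\ge7$.
* Quasiperiodic solutions decaying in all of $x$ exist for specially designed nonlinearities [PV1], with any number of frequencies [PV3], and for small perturbations of certain combined powers [PV3]. These constructions need a ground state on $\mathbb R^N$ of Morse index at least two, which (1.2) does not have. The existence of such solutions for (1.2) is posed as an open problem in [PV2, §1].
* For $N=1$ and $p=3$, Wei and Yang [WY] recently proved that no such solutions exist.

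### New results

**Theorem A.** *Let $n\ge2$ and $k=n^3+2n+3$. Let $f\in C^1[0,\infty)\cap C^k(0,\infty)$ satisfy $f(0)=0>f'(0)$, (G), and, for some $\alpha\in(0,1]$,*
$$|f^{(j)}(u)|\le Cu^{1+\alpha-j}\qquad(0<u\le1,\ 2\le j\le k).\tag{1.3}$$
*Put $\ell_0=2\pi/\omega_0$. For almost every $\ell\in((n-1)\ell_0,n\ell_0)$ and every $\delta\in(0,1)$, equation (1.1) has uncountably many solutions, distinct modulo translations, that*

* *are radial in $x'$ and satisfy $|u-\varphi|\le\delta\varphi$;*
* *are even in $x_N$, with minimal period $\ell$;*
* *are quasiperiodic in $y$ with $n$ frequencies.*

*As $\ell$ varies, their frequency vectors form an uncountable set.*

For $n=2$ we have $k=15$, and (1.3) holds with $\alpha=1$ whenever $f\in C^{15}(\mathbb R)$. So Theorem A contains the main theorem of [PV2]. It applies to (1.2) for all $n,N\ge2$ and all $1<p<(N+1)/(N-3)_+$.

**Theorem B.** *Let $N\ge2$ and $p_*=\frac{N+3}{N-1}$. There is $\varepsilon_N>0$ such that, for every $p\in(p_*,p_*+\varepsilon_N)$, equation (1.2) has uncountably many positive solutions, distinct modulo translations, that are radial in $x$, satisfy $u\le Ce^{-|x|}$, and are quasiperiodic in $y$ with two frequencies.*

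For other exponents we do not settle the open problem.

The solutions in Theorem B lie near periodic chains of concentrated bubbles. We show that the conserved energy has an interior minimum along a curve of such chains (§6). At this minimum exactly one pair of Floquet multipliers enters the unit circle, and KAM theory then applies (§5). Sections 2 and 3 provide the common tools, and §4 proves Theorem A.

## 2. A reversible KAM lemma

Results of this kind are due to Moser, Pöschel, Sevryuk and others [Mo, Pö, BHS]. We prove the finitely differentiable version that we need.

A vector $\omega\in\mathbb R^n$ is *$(\gamma,\tau)$-Diophantine* if $|\nu\cdot\omega|\ge\gamma|\nu|^{-\tau}$ for all $\nu\in\mathbb Z^n\setminus\{0\}$. A vector field $P=(P^\phi,P^r)$ on $\mathbb T^n\times\mathbb R^m$ is *reversible* if $P^\phi$ is even and $P^r$ is odd in $\phi$.

**Lemma 1.** *Let $\gamma,\tau,\delta>0$, let $q\ge1$ and $s>2n+2\tau+1+q(\tau+1)$ be integers, and let $\omega\in C_b^{s+2}(\mathbb R^m,\mathbb R^n)$. If $P$ is reversible and $\epsilon=\|P\|_{C^s}$ is small enough, there are a map $\tilde\omega$ and a diffeomorphism $\Psi$ with*
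$$\|\tilde\omega-\omega\|_{C^q}+\|\Psi-\mathrm{id}\|_{C^q}\le\delta$$
*such that $t\mapsto\Psi(\phi+t\tilde\omega(r),r)$ is an orbit of $(\omega(r),0)+P$ whenever $\tilde\omega(r)$ is $(\gamma,\tau)$-Diophantine.*

*If a component of $P$ vanishes identically and the same component of $(\omega,0)$ is constant, then $\Psi$ preserves that coordinate.*

*Proof.* Let $|\cdot|_{K,l}$ be the $C^l$ norm in the scaled variables $(K\phi,K^{\tau+1}r)$. Let $S_K$ be convolution in these variables with a radial Schwartz kernel whose Fourier transform is supported in the unit ball and equals $1$ near $0$. Then, using Taylor's formula for the second bound,
$$|S_Kg|_{K,l}\le C_l\sup|g|,\qquad |g-S_{MK}g|_{MK,s}\le C_0M^{-s}|g|_{K,s}\quad(M\ge1),$$
with $C_0\ge1$. Put $M=4C_0$, $K_j=M^j$ and $\epsilon_j=\epsilon K_j^{1-s}$. Constants below do not depend on $j$ or $\epsilon$.

Starting from the given field, we construct reversible fields $\mathsf X_j=(\omega^j,0)+P_j$ with $|P_j|_{K_j,s}\le\epsilon_j$. Given $\mathsf X_j$, put $K=K_{j+1}$ and
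$$g=S_KP_j=\sum_{|\nu|\le K}g_\nu(r)e^{i\nu\cdot\phi},\qquad \beta=\omega^{j+1}=\omega^j+g_0^\phi.$$
By oddness $g_0^r=0$. Also $|D\beta|_{K,s+1}\le C+C\sum_iK_{i+1}^{\tau+1}\epsilon_i\le C$.

Let $\chi$ be smooth and even, with $\chi(t)=0$ for $|t|\le\frac14$ and $\chi(t)=1$ for $|t|\ge\frac12$. Put $\chi_\nu=\chi(K^\tau\nu\cdot\beta/\gamma)$ and
$$\tilde g=\sum_{\nu\ne0}\chi_\nu g_\nu e^{i\nu\cdot\phi},\qquad E_j=g-g_0-\tilde g.$$
Define $h$ by its Fourier coefficients: $h_0=0$ and
$$h^r_\nu=\frac{\chi_\nu g^r_\nu}{i\nu\cdot\beta},\qquad h_\nu^\phi=\frac{\chi_\nu g_\nu^\phi+D\beta\,h^r_\nu}{i\nu\cdot\beta}.$$
The scaled derivatives of $K^\tau\nu\cdot\beta$ are bounded. Hence the $|\cdot|_{K,s+1}$ norms of $\tilde g$, $h^r$, $h^\phi$ are at most $C\epsilon_j$ times $K^n$, $K^{n+\tau}$, $K^{n+2\tau}$, respectively.

Put $\varrho=K^{n+2\tau+1}\epsilon_j$. In the scaled variables, $\Phi_j=\mathrm{id}+h$ is $C\varrho$-close to the identity in $C^{s+1}$. Moreover $|Dh|_{K,s}\le CK^\tau\varrho$ and $K^{n+\tau}\varrho\le C\epsilon$.

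Since $h^\phi$ is odd and $h^r$ is even, $\mathsf X_{j+1}=\Phi_j^*(\mathsf X_j-E_j)$ is reversible. The definition of $h$ gives
$$(I+Dh)P_{j+1}=\big(\beta(r+h^r)-\beta-D\beta\,h^r,\,0\big)+(\tilde g\circ\Phi_j-\tilde g)+(P_j-g)\circ\Phi_j.$$
Therefore, for small $\epsilon$,
$$|P_{j+1}|_{K,s}\le\big(CK^{n+\tau}\varrho+2C_0M^{-s}\big)\epsilon_j\le\epsilon_{j+1}.$$

The unscaled $C^q$ norms of $h$ and $\omega^{j+1}-\omega^j$ are at most $CK^{q(\tau+1)+n+2\tau}\epsilon_j$. Their sum over $j$ is $O(\epsilon)$. So $\omega^j\to\tilde\omega$ and $\Psi_i=\Phi_0\circ\dots\circ\Phi_i\to\Psi$ in $C^q$, with the stated bounds.

Suppose $\tilde\omega(r)$ is Diophantine, and let $(\phi',r')=\Phi_j\circ\dots\circ\Phi_i(\phi,r)$. Then
$$|\omega^{j+1}(r')-\tilde\omega(r)|\le CK^{n+\tau}\epsilon_j\le\tfrac\gamma2K^{-\tau-1},$$
so $E_j(\phi',r')=0$. Thus $D\Psi_i\,\mathsf X_{i+1}=\mathsf X_0\circ\Psi_i$ on $\mathbb T^n\times\{r\}$. Let $i\to\infty$.

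For the last assertion, the component in question vanishes in every $h$ and $P_j$, by induction. ∎

## 3. Reduction near a periodic solution

By scaling, assume $f'(0)=-1$. Let $\bar x$ denote the decay variables: $x'$ for Theorem A and $x$ for Theorem B. All functions are radial in $\bar x$. For Theorem A they are also even and periodic in $x_N$. For (1.2), condition (1.3) holds with $\alpha=\min(1,p-1)$ and any $k$.

Let $u_0$ be a positive solution that decays in $\bar x$ and is even and $L$-periodic in $y$. Write
$$\mathcal L=-\Delta-f'(u_0)=1-\Delta-V,\qquad |V|\le Cu_0^\alpha.$$
Put $\Gamma=\langle\bar x\rangle^{(1-\dim\bar x)/2}e^{-|\bar x|}$. Convolution with the fundamental solution of $1-\Delta$ shows that, for bounded $v$ and $c>1$,
$$|(1-\Delta)v|\le\delta e^{-c|\bar x|}\quad\Longrightarrow\quad|v|\le C_c\,\delta\,\Gamma.\tag{3.1}$$
The usual comparison argument [GNN] and interior estimates give $u_0\asymp\Gamma$ and $|\nabla u_0|+|\nabla^2u_0|\le C\Gamma$.

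Fix $b\in(0,1)$ with $k(1-b)<\alpha$. Let $X$ and $Y$ be the spaces $W^{2,2N+2}$ and $L^{2N+2}$ on the cell $0<y<L$, with functions and derivatives weighted by $e^{b|\bar x|}$. Then $|v|+|\nabla v|\le C\|v\|_Xe^{-b|\bar x|}$ on the cell.

Let $S$ be the shift by $L$ and $R$ the reflection in $y$. Let $X_\eta$ be the space of locally $W^{2,2N+2}$ functions with $\sup_je^{-\eta|j|}\|S^jv\|_X<\infty$. Define $Y_\eta$ likewise.

### The linear problem

Let $\mathcal L_\theta$ be $\mathcal L$ acting on functions with $Sv=e^{i\theta}v$ that are square integrable on a cell. Call $\theta\in\mathbb R/2\pi\mathbb Z$ an *exponent* if $\mathcal L_\theta$ has a kernel. If this kernel is one-dimensional, it continues to an analytic family $\mathcal L_\theta\psi_\theta=\Lambda(\theta)\psi_\theta$. The *order* of the exponent is the order of the zero of $\Lambda$.

The next lemma is standard Floquet theory; compare [Ku].

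**Lemma 2.** *Suppose there are finitely many exponents, each with a one-dimensional kernel. Let $\mathcal C$ consist of the real functions in the span of all $\partial_\theta^j\psi_\theta$, where $\theta$ is an exponent and $j$ is less than its order. There is $\eta_0>0$ such that, for $0<\eta<\eta_0$, the operator $\mathcal L:X_\eta\to Y_\eta$ has kernel $\mathcal C$ and a bounded right inverse independent of $\eta$.*

*Proof.* Since $b<1$ and $V\to0$, the $\mathcal L_\theta$ form an analytic Fredholm family of index zero in the weighted spaces for small $|\operatorname{Im}\theta|$. For small $\eta_0$, the only poles of $\mathcal L_\theta^{-1}$ in $|\operatorname{Im}\theta|\le\eta_0$ are the exponents. Near one of them, $\mathcal L_\theta^{-1}$ is $\Lambda(\theta)^{-1}$ times the projection onto $\psi_\theta$, plus a holomorphic term.

Let $h$ be supported in cell $0$, and let $h_\theta$ be its extension with $Sh_\theta=e^{i\theta}h_\theta$. Average $\mathcal L_\theta^{-1}h_\theta$ over one period of the line $\operatorname{Im}\theta=\mp\eta_0$. This gives solutions $v^\pm$ of $\mathcal Lv=h$ with $\|S^jv^\pm\|_X\le Ce^{\pm\eta_0j}\|h\|_Y$.

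By the residue theorem, $v^+-v^-\in\mathcal C$. So $v^+$ decays exponentially to the left and grows at most polynomially to the right, and the reverse holds for $v^-$. For general $h\in Y_\eta$, sum the solutions $v^+$ belonging to the cells $j\ge0$ and the solutions $v^-$ belonging to the cells $j<0$. This is the right inverse.

Finally, let $v\in X_\eta$ and $\mathcal Lv=0$. Take $\chi(y)$ passing from $0$ to $1$ inside cell $0$, and put $h=\mathcal L(\chi v)$. Fourier series in the cell index show that $\chi v=v^+$ and $(\chi-1)v=v^-$. Hence $v\in\mathcal C$. ∎

### The nonlinear problem

Let $\chi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$. For small $\epsilon_0$ put
$$g(z,v)=\chi\Big(\frac v{\epsilon_0u_0}\Big)\big[f(u_0+v)-f(u_0)-f'(u_0)v\big].$$
By (1.3),
$$|\partial_vg|\le C\epsilon_0u_0^\alpha,\qquad|\partial_v^jg|\le C(\epsilon_0)\,u_0^{1+\alpha-j}\quad(j\le k).$$
By the choice of $b$, the functions $u_0^{1+\alpha-j}e^{-(j-1)b|\bar x|}$ decay exponentially for $j\le k$. Hence $g$ defines a map $X\to Y$ whose derivatives of orders $1,\dots,k-1$ are bounded and Lipschitz. The first derivative is $O(\epsilon_0)$. Moreover,
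$$\sup_j\|S^jv\|_X\le\delta\quad\Longrightarrow\quad|Vv+g|\le C\delta e^{-(b+\alpha)|\bar x|},\qquad b+\alpha>1.\tag{3.2}$$
We will use (3.1) and (3.2) to remove the cutoff. This is why no further smoothness of $f$ at $0$ is needed.

We construct the center manifold in a space of entire solutions, following [VG, FS]. In the next lemma, $\mathbf X_\eta$ is either $X_\eta$ or a closed subspace of the analogous space with one extra real unknown per cell.

**Lemma 3.** *For $0<\eta<\eta_0$, let $\mathcal A,\mathcal B:\mathbf X_\eta\to Y_\eta$ be bounded. Suppose $\mathcal A$ has a bounded right inverse $\mathcal K$ and a finite-dimensional kernel with a bounded projection $\Pi$, all independent of $\eta$. Let $\mathcal N$ act on every cell through the same map $\mathsf N$. Assume that $\mathsf N(0)=0$, $D\mathsf N(0)=0$, and the derivatives of orders $1,\dots,l$ are bounded and Lipschitz.*

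*Put $\eta=\eta_0/(l+2)$. If $\sup\|D\mathsf N\|$ and $|\mu|$ are small, then for every $\xi\in\ker\mathcal A$ the problem*
$$\mathcal Av=\mu\mathcal Bv+\mathcal N(v),\qquad\Pi v=\xi$$
*has a unique solution in $\mathbf X_\eta$. It is a $C^l$ function of $(\xi,\mu)$ with values in $\mathbf X_{(l+1)\eta}$.*

*Proof.* The map $v\mapsto\xi+(I-\Pi)\mathcal K(\mu\mathcal Bv+\mathcal N(v))$ and its linearizations are contractions on $\mathbf X_{j\eta}$ for $1\le j\le l+1$.

Differentiate the fixed point equation formally $j$ times. This gives a linear equation for the $j$-th derivative, whose source is multilinear in the lower derivatives. Growth rates add under multilinear maps, so this equation has a unique solution in $\mathbf X_{j\eta}$.

By induction and Taylor's formula for $\mathsf N$, a parameter increment of size $t$ changes the $j$-th derivative by $O(t)$ in $\mathbf X_{(j+1)\eta}$, for $j\le l$. For $j<l$, the first-order remainder is $O(t^2)$ in $\mathbf X_{(j+2)\eta}$. So the formal derivatives are true derivatives. ∎

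We always define $\Pi$ by smooth compactly supported test functions, and average it so that it commutes with $R$.

## 4. Proof of Theorem A

It suffices to treat $\ell$ near a given $\ell_*\in((n-1)\ell_0,n\ell_0)$. Rescale $x_N$ so that the period becomes $\ell_*$, and put $1+\mu=(\ell_*/\ell)^2$. With $u_0=\varphi$ and $u=\varphi+v$, the cut-off equation is
$$\mathcal Lv=\mu v_{x_Nx_N}+g(x',v).\tag{4.1}$$

**Reduction.** Let $\varphi_1$ be the eigenfunction for $-\omega_0^2$. Put $c_j=2\pi j/\ell_*$ and
$$\omega_j(\mu)=\sqrt{\omega_0^2-(1+\mu)c_j^2},\qquad0\le j\le n-1.$$
The linear part of (4.1) has the solutions
$$v^{Z,\mu}=\operatorname{Re}\sum_{j=0}^{n-1}Z_j\,\varphi_1(x')\cos(c_jx_N)\,e^{i\omega_j(\mu)y},\qquad Z\in\mathbb C^n.$$
Take $L<\pi/\omega_0$. By (G) and separation of variables, the exponents are $\pm L\omega_j(0)$. Each has a one-dimensional kernel and order one. So $\mathcal C=\{v^{Z,0}\}$, and Lemma 3 gives solutions $v_{\xi,\mu}$ of (4.1).

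Equation (4.1) is invariant under $R$ and under all translations in $y$. By uniqueness, translation acts on $\xi$ as the flow of the $C^{k-1}$ vector field $\xi\mapsto\Pi\partial_yv_{\xi,\mu}$, and this field anticommutes with $R$.

Use the coordinates $\xi=\epsilon\Pi v^{Z,\mu}$ with $Z_j=\varrho_je^{i\phi_j}$. Let $r=(\varrho,\mu)$ range over a neighborhood of $[1,2]^n\times J$, where $J$ is a short interval around $0$. The flow becomes
$$(\dot\phi,\dot r)=(\omega(\mu),0)+P.$$
Here $P$ is reversible, has no $\mu$-component, and tends to $0$ in $C^{k-2}$ as $\epsilon\to0$.

Cut off $P$ and extend $\omega$ outside a slightly larger box. For any $\gamma>0$ and small enough $\epsilon$, Lemma 1 applies with
$$\tau=n(n-1),\qquad q=n-1,\qquad s=k-2=n^3+2n+1.$$
The map $\Psi$ preserves $\mu$.

**Diophantine frequencies.** We verify a nondegeneracy condition of Rüssmann type [Rü]. We have $\partial_\mu^i\omega_j=a_i\omega_j(c_j^2/\omega_j^2)^i$ with constants $a_i\ne0$. The numbers $c_j^2/\omega_j^2$ are distinct. By Vandermonde's formula, the matrix $(\partial_\mu^i\omega_j)_{0\le i,j<n}$ is invertible.

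Take $J$ short and $\|\tilde\omega-\omega\|_{C^{n-1}}$ small. Then for each unit vector $e$ there is $i<n$ with $|\partial_\mu^i(e\cdot\tilde\omega)|\ge c>0$ on the whole box. The standard sublevel estimate now shows that, for fixed $\varrho$ and small $t$, the set $\{\mu\in J:|e\cdot\tilde\omega|<t\}$ has measure at most $Ct^{1/(n-1)}$.

So $\tilde\omega(\varrho,\mu)$ is Diophantine for all $\mu$ outside a set of measure at most
$$C\sum_{\nu\ne0}\big(\gamma|\nu|^{-\tau-1}\big)^{1/(n-1)}\le C'\gamma^{1/(n-1)},$$
with $C'$ independent of $\gamma$ and $\varrho$. By Fubini's theorem, every $\mu$ outside a set of measure $C'\gamma^{1/(n-1)}$ has a set of good $\varrho$ of positive measure.

Take $\gamma_i^{1/(n-1)}=2^{-i}$ and corresponding $\epsilon_i\to0$. By the Borel–Cantelli lemma, almost every $\mu$ has uncountably many disjoint invariant $n$-tori of size $\epsilon_i$, for all large $i$.

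**Conclusion.** On these tori $\sup_j\|S^jv\|_X\le C\epsilon$. By (3.1) and (3.2), applied in the original variable $x_N$, we get $|v|\le C\epsilon\varphi$. So the cutoff is inactive, and $u=\varphi+v$ is a positive solution with $n$ frequencies.

On one cell $v=\epsilon v^{Z,\mu}+O(\epsilon^2)$ with $|Z_1|\ge\frac12$, so the minimal period in $x_N$ is $\ell$. Translates of one solution meet at most two tori, related by a half-period shift in $x_N$. Finally, $\tilde\omega_1$ is strictly monotone in $\mu$, so uncountably many frequency vectors occur. ∎

## 5. An energy minimum produces quasiperiodic solutions

From now on we consider (1.2), with $\bar x=x$. For solutions decaying uniformly in $x$, the energy
$$H(u)=\int_{\mathbb R^N}\Big(\frac{|\nabla_xu|^2+u^2-u_y^2}2-\frac{u^{p+1}}{p+1}\Big)dx$$
does not depend on $y$.

Let $u$ be a positive solution that is radial and decaying in $x$, and even and $L$-periodic in $y$. Call it *admissible* if:

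* **(a)** the kernel of $\mathcal L$ on $L$-periodic functions is $\mathbb Ru_y$;
* **(b)** $\mathcal L$ has at most two negative eigenvalues on even $L$-periodic functions;
* **(c)** $u_{yy}(0,0)\ne0$.

By (a) and the implicit function theorem in the even class, an admissible solution lies on a locally unique $C^1$ curve $u_L$, parametrized by the period. Write $H(L)=H(u_L)$.

**Proposition 4.** *Suppose (1.2) has a curve $u_L$, $L_-\le L\le L_+$, of admissible solutions with $\min H<\min\{H(L_-),H(L_+)\}$. Then the conclusion of Theorem B holds for this $p$.*

The proof has three steps.

### Step 1. Exactly one pair of nonzero exponents appears

Put $\Omega(v,w)=\int(vw_y-v_yw)\,dx$, evaluated at $y=0$. If $\mathcal Lv=\mathcal Lw=0$, any other value of $y$ gives the same number.

The function $W=\partial_Lu_L$ is even and satisfies
$$\mathcal LW=0,\qquad SW=W-u_y,\qquad W_y=-\tfrac12u_{yy}\ \text{ on }y=\tfrac L2,\qquad\Omega(W,u_y)=H'(L).$$

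By (a), the exponent $0$ has a one-dimensional kernel. Normalize $\psi_\theta=e^{i\theta y/L}P_\theta u_y$, where $P_\theta$ is the spectral projection of $e^{-i\theta y/L}\mathcal Le^{i\theta y/L}$ for its small eigenvalue. Then $\Lambda$ is even, and $\overline{\psi_\theta}=\psi_{-\theta}=-R\psi_\theta$ for real $\theta$.

Put $v_j=\partial_\theta^j\psi_\theta|_{\theta=0}$. The function $v_1+iW$ is even, periodic and annihilated by $\mathcal L$, so $v_1=-iW$. The function $v_2$ is real and odd, and $Sv_2=v_2+2W-u_y$. Evaluating this at $y=-L/2$ gives
$$v_2=W\quad\text{on }y=L/2.\tag{5.1}$$

Green's formula on one cell gives
$$\big(\Lambda(\theta)-\Lambda(\theta')\big)\int\psi_\theta\psi_{\theta'}=\big(e^{i(\theta+\theta')}-1\big)\,\Omega(\psi_\theta,\psi_{\theta'}).\tag{5.2}$$
Taking $\theta'=0$, we find
$$\Lambda(\theta)=\theta^2B(\theta^2,L),\qquad B(0,L)=H'(L)\Big/\int u_y^2.\tag{5.3}$$
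Here $B$ is continuous, holomorphic in its first variable, and real for real arguments.

**Claim.** *If $H'(L)=0$, then $0$ is the only exponent and $\partial_1B(0,L)\ne0$.*

On the half-cell $D=\{0<y<L/2\}$ consider
$$Q(v)=\int_D\big(|\nabla v|^2+(1-V)|v|^2\big),$$
$$\mathcal V=\Big\{v\in H^1(D):\int vu_{yy}\,dx=0\text{ on }y=0\text{ and on }y=L/2\Big\}.$$
(A similar constraint appears in [WY].) A solution of $\mathcal Lv=0$ lies in $\mathcal V$ exactly when $\Omega(v,u_y)=0$. So $u_y$ and $W$ lie in $\mathcal V$. Their normal derivatives on each face are multiples of $u_{yy}$, so both are $Q$-orthogonal to all of $\mathcal V$.

By (a) and (b), there is no three-dimensional subspace of $H^1(D)$ on which $Q\le0$. Therefore
$$Q(v)>0\qquad\text{for }v\in\mathcal V\setminus\operatorname{span}(u_y,W).\tag{5.4}$$

Suppose $\mathcal L\psi=0$ and $S\psi=e^{i\theta}\psi$, with $\theta$ real and $e^{i\theta}\ne1$. The constant $\Omega(\psi,u_y)$ is multiplied by $e^{i\theta}$ under the shift, so it vanishes. Thus $\psi$ and $R\psi$ lie in the complexification of $\mathcal V$. Integration by parts over $|y|<L/2$ gives $Q(\psi)+Q(R\psi)=0$. By (5.4) and unique continuation, $\psi\in\operatorname{span}(u_y,W)$. The only eigenvalue of $S$ on this span is $1$, so $\psi=0$.

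Now suppose $\partial_1B(0,L)=0$. Then $\Lambda=O(\theta^6)$, so $\mathcal Lv_2=0$. By (5.2), $\Omega(\psi_\theta,\psi_{\theta'})=O(|\theta|^5+|\theta'|^5)$, and hence $\Omega(v_2,u_y)=\Omega(W,v_2)=0$. So $v_2\in\mathcal V$, and (5.1) gives
$$Q(v_2)=\int_{y=L/2}W\partial_yv_2=\Omega(W,v_2)-\frac12\int_{y=L/2}u_{yy}v_2=0.$$
By (5.4), $v_2\in\operatorname{span}(u_y,W)$. This contradicts $(S-I)^2v_2=-2u_y\ne0$, and the claim is proved.

Let $[L_1,L_2]$ be a component, possibly a point, of the set where $H$ is minimal. On it, $\partial_1B(0,L)$ has constant sign. There are points with $H'<0$ arbitrarily near $L_1$, and points with $H'>0$ arbitrarily near $L_2$. So one endpoint $L_0$ is a limit of points where $B(0,L)\,\partial_1B(0,L)<0$.

For $L$ near $L_0$, all exponents are near $0$, and $B(\cdot,L)$ has exactly one small root. This root is real, simple and continuous in $L$. It vanishes at $L_0$ and is positive at points arbitrarily near $L_0$.

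Hence there is an open interval of periods on which the exponents are exactly $0$, of order two, and $\pm\theta(L)$, of order one. All kernels are one-dimensional, and $\theta(L)\in(0,\pi)$ is continuous and nonconstant. Fix $L$ in this interval such that $\theta$ is not constant on any neighborhood of $L$. Put $u_0=u_L$.

### Step 2. A three-dimensional reversible map

We let the length of each cell vary. Choose $\varpi\in C_c^\infty(0,L)$, symmetric about $L/2$, with integral $1$. For a sequence $\kappa=(\kappa_j)_{j\in\mathbb Z}$ put
$$\rho(t)=\int_0^t\sum_j\kappa_j\varpi(t'-jL)\,dt',\qquad y=t+\rho(t),\qquad\partial_y=(1+\rho')^{-1}\partial_t.$$
We seek $u(x,y)=u_0(x,t)+v(x,t)$, subject to the phase conditions
$$v_t(0,jL)=0\qquad(j\in\mathbb Z).\tag{5.5}$$

With $\mathcal L$ acting in $(x,t)$, the cut-off equation is $\mathcal Lv=g+(\partial_y^2-\partial_t^2)(u_0+v)$. The linear part of the last term is $-2\rho'\partial_t^2u_0-\rho''\partial_tu_0=\mathcal L(\rho\,\partial_tu_0)$. So the equation reads
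$$\mathcal A(v,\kappa):=\mathcal L(v-\rho\,\partial_tu_0)=g+\mathsf N_1.\tag{5.6}$$
On cell $j$, $\mathsf N_1$ is a smooth function of $(S^jv,\kappa_j)\in X\times\mathbb R$ near $0$, and it vanishes to second order. Multiply it by
$$\chi\big(\epsilon_0^{-2N-2}(\|S^jv\|_X^{2N+2}+\kappa_j^{2N+2})\big).$$
The argument of $\chi$ is a polynomial, so the right side of (5.6) now satisfies the hypotheses of Lemma 3. The equation commutes with $S$ and $R$, which act on sequences by $(S\kappa)_j=\kappa_{j+1}$ and $(R\kappa)_j=\kappa_{-j-1}$.

Let $\mathbf X_\eta$ be the space of pairs $(v,\kappa)$ satisfying (5.5). The function $\tilde v=v-\rho\,\partial_tu_0$ has $\tilde v_t(0,jL)=-\rho(jL)\,\partial_t^2u_0(0,0)$. By (c), the map $(v,\kappa)\mapsto\tilde v$ is therefore an isomorphism
$$\mathbf X_\eta\to X_\eta/\mathbb R\,\partial_tu_0,$$
and it commutes with $S$ and $R$. By Lemma 2, $\mathcal A$ has a right inverse and a three-dimensional kernel. On this kernel $S$ has the eigenvalues $1$ and $e^{\pm i\theta(L)}$.

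Lemma 3 with $\mu=0$ gives solutions $\mathbf v_\xi$, of any prescribed finite smoothness in $\xi$. Put $F(\xi)=\Pi S\mathbf v_\xi$. By uniqueness,
$$S\mathbf v_\xi=\mathbf v_{F(\xi)},\qquad RFR=F^{-1}.$$

*Small orbits give true solutions.* If the whole $F$-orbit of $\xi$ has size $\delta\ll\epsilon_0$, the cutoff in $\mathsf N_1$ is inactive. Then
$$(1-\Delta_x-\partial_y^2)v=Vv+g+(\partial_y^2-\partial_t^2)u_0.$$
For $j=1,2$, the function $\partial_t^ju_0$ has zero mean in $t$ and satisfies $(1-\Delta)\partial_t^ju_0=O(e^{-p|x|})$. On $L$-periodic functions with zero mean, the Green function of $1-\Delta$ decays at the rate $\sqrt{1+4\pi^2/L^2}$. So $\partial_t^ju_0=O(e^{-c|x|})$ for some $c>1$. Now (3.1) and (3.2) give $|v|\le C\delta u_0$. Hence $u$ is a positive solution of (1.2) with $u\le Ce^{-|x|}$.

*Fixed points.* For $\kappa_j\equiv e$ small, solve (5.6) in even periodic functions by the implicit function theorem. This gives a regular curve $\xi_e$ of points fixed by $F$ and $R$. By local uniqueness, $\xi_e$ represents $u_{L+e}$.

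By reversibility, the two nonreal eigenvalues $\zeta,\bar\zeta$ of $DF(\xi_e)$ lie on the unit circle. Differentiate $\mathbf v_\xi$ along an eigenvector. This gives a solution $(\dot v,\dot\kappa)\ne0$ of the linearized equation that $S$ multiplies by $\zeta$. For a suitable constant $c$, the function $\dot\rho+c$ is also multiplied by $\zeta$. Then
$$\dot v-(\dot\rho+c)\,\partial_yu_{L+e},$$
as a function of $(x,y)$, solves the linearization of (1.2) at $u_{L+e}$ with multiplier $\zeta$. It is nonzero by (5.5) and (c). Thus $\zeta=e^{\pm i\theta(L+e)}$.

Choose eigenvectors $\mathbf c_e$ with $R\mathbf c_e=\overline{\mathbf c_e}$, and write $\xi=\xi_e+\operatorname{Re}(Z\mathbf c_e)$. In these coordinates,
$$R(Z,e)=(\bar Z,e),\qquad F(Z,e)=\big(e^{i\theta(L+e)}Z,\ e\big)+O(|Z|^2).$$

### Step 3. Invariant circles

Put $Z=\epsilon\varrho e^{i\phi}$. Let $r=(\varrho,e)$ range over a neighborhood of $[1,2]\times J$, where $J$ is a short interval around $0$. Define $F_0^t(\phi,r)=(\phi+t\theta(L+e),r)$. As $\epsilon\to0$, we have $F\to F_0^1$ with as many derivatives as we need.

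To pass to a flow, take an even $\chi_0\in C_c^\infty(-1,1)$ with $\sum_j\chi_0(t-j)=1$. Lift $\phi$ to $\mathbb R$ and set
$$\Phi_t=\sum_j\chi_0(t-j)\,F_0^{t-j}\circ F^j.$$
Then $\Phi_0=\mathrm{id}$, $\Phi_{t+1}=\Phi_t\circ F$ and $R\Phi_tR=\Phi_{-t}$. So $\partial_t\Phi_t\circ\Phi_t^{-1}$ is a $1$-periodic vector field with time-one map $F$. With $2\pi t$ as a second angle, it is a small reversible perturbation of the field with frequencies $(\theta(L+e),2\pi)$.

Choose a nondegenerate compact interval inside the interior of $\theta(L+J)$. Choose $\gamma$ so that $(\vartheta,2\pi)$ is $(\gamma,2)$-Diophantine for a set of $\vartheta$ of positive measure in this interval. Apply Lemma 1 with $\tau=2$ and $q=4$.

By the intermediate value theorem, $\tilde\omega$ takes each of these values $(\vartheta,2\pi)$. The map $\Psi$ preserves $t$. So for each such $\vartheta$ we get a small $C^4$ embedded circle $K$ with
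$$F(K(\phi))=K(\phi+\vartheta).$$

Let $u^\phi$ be the solution belonging to $K(\phi)$, and let $T(\phi)=L+\kappa_0$ be the length of its first cell. Then $u^{\phi+\vartheta}(x,y)=u^\phi(x,y+T(\phi))$.

Since $T\in C^4$ and $|e^{ij\vartheta}-1|\ge cj^{-2}$ for $j\neq0$, Fourier series give a continuous function $a$ with $T(\phi)=\bar T+a(\phi+\vartheta)-a(\phi)$. The continuous map
$$\mathcal U(\phi,y)=u^\phi(\cdot,y-a(\phi))$$
is invariant under the lattice generated by $(2\pi,0)$ and $(\vartheta,-\bar T)$. So $u^0$ is obtained from an irrational linear flow on a two-torus.

Suppose $u^0$ were periodic. Then every $u^\phi$ is a translate of $u^0$, and $u^\phi_y(0,0)=0$. The nonconstant real analytic function $u^0(0,\cdot)$ has a discrete set of critical points. By continuity, $u^\phi$ does not depend on $\phi$. The cell endpoints are critical points too, so they do not depend on $\phi$ either. Then $K$ is constant, a contradiction.

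It follows that the group of torus translations preserving $\mathcal U$ is finite. Dividing by it shows that $u^0$ is quasiperiodic with two frequencies.

These frequencies lie in $\bar T^{-1}(2\pi\mathbb Z+\vartheta\mathbb Z)$. So a solution and its translates arise from only countably many $\vartheta$. This proves Proposition 4. ∎

## 6. Periodic chains of bubbles

We now verify the hypothesis of Proposition 4 for $p$ slightly above $p_*$. The use of Pohozaev identities below follows the usual analysis of nearly critical problems, as in [Re].

Put $d=N+1$, so that $p_*=\frac{d+2}{d-2}$. Let
$$U=\Big(1+\frac{|z|^2}{d(d-2)}\Big)^{-\frac{d-2}2},\qquad Z=z\cdot\nabla U+\tfrac{d-2}2U,\qquad A=\int U^{p_*}.$$
Then $-\Delta U=U^{p_*}$. We use the following known fact [BE]. On functions in $\dot H^1(\mathbb R^d)$ that are radial in $x$, the compact self-adjoint operator $(-\Delta)^{-1}p_*U^{p_*-1}$ has only two eigenvalues in $[1,\infty)$. They are $p_*$, with eigenspace $\mathbb RU$, and $1$, with eigenspace $\operatorname{span}(Z,U_y)$.

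Differentiating along the dilations $t^{(d-2)/2}U(tz)$ gives
$$p_*\int U^{p_*-1}Z=-\tfrac{d-2}2A,\qquad\int ZU^{p_*}\log U\ne0,\qquad\int UZ=-\int U^2\quad(d\ge5).\tag{6.1}$$
For the middle formula, differentiate $\int U^{p_*+1}\log U$.

### Step 1. Construction

We solve
$$-\Delta w+\lambda w=w^p,\qquad w(0)=1,\qquad w\text{ even and $T$-periodic in }y,\tag{6.2}$$
treating $(w,p)$ as the unknown. Here $T$ is large and $\lambda=\sigma\lambda_T$, where $\sigma$ lies in a compact interval $J\subset(0,\infty)$ and
$$\lambda_T=T^{-2}\ \ (d=3),\qquad\lambda_T=\frac{T^{-2}}{\log T}\ \ (d=4),\qquad\lambda_T=T^{2-d}\ \ (d\ge5).$$

Put $a_0=d-3+2/d<d-2$. Then $a_0p_*=d+1-2/d>d$. Fix $a<a_0$ and $a'$ with $d<a'<ap_*$. Let $E_c$ be the space of continuous functions on $\mathbb R^d$, radial in $x$, with finite norm $\sup\langle z\rangle^c|w|$.

Since $\lambda\ge T^{-d}$, the fundamental solution of $-\Delta+\lambda$ satisfies
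$$G_\lambda(z)\le C|z|^{2-d}(\sqrt\lambda|z|)^{-2/d}\le CT|z|^{-1-a_0}.$$
Let $G$ be its $T$-periodization in $y$. On the cell $\mathsf C_T=\{|y|\le T/2\}$ it follows that
$$0\le G-G_\lambda\le C(T+|z|)^{-a_0}.\tag{6.3}$$

Let $\chi_1\in C_c(-\frac34,\frac34)$ be even and equal to $1$ on $[-\frac12,\frac12]$. Define
$$\mathcal Gh(z)=\chi_1(y/T)\int_{\mathsf C_T}G(z-z')h(z')\,dz'.$$
The factor $\chi_1$ only serves to place periodic functions in a fixed space.

The operators $\mathcal G:E_{a'}\to E_{a_0}$ are uniformly bounded. To see this, use (6.3), $G_\lambda\le C|z|^{2-d}$ and $a'>d$, and split the integral according to whether the distance from $z'$ to $z$ on the cylinder exceeds $|z|/2$.

As $T\to\infty$, $\mathcal Gh\to\mathcal G_0h:=(-\Delta)^{-1}h$ locally uniformly, and uniformly for $h$ in the unit ball. Since $a<a_0$, it follows that $\mathcal G\to\mathcal G_0$ in the norm of operators $E_{a'}\to E_a$. In the same way, $\mathcal G$ is norm continuous in $(T,\sigma)$. All these operators are compact.

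The map $(w,p)\mapsto w_+^p$ is $C^1$ into $E_{a'}$ for $w\in E_a$ and $p$ near $p_*$. Consider the system
$$w=\mathcal Gw_+^p,\qquad w(0)=1$$
in even functions. At $(U,p_*)$ and $T=\infty$, its linearization is Fredholm of index zero. A kernel element $(v,\dot p)$ satisfies
$$-\Delta v-p_*U^{p_*-1}v=\dot p\,U^{p_*}\log U,\qquad v(0)=0.$$
Testing with $Z$ gives $\dot p=0$, by (6.1). Then $v\in\mathbb RZ$, and $v(0)=0$ forces $v=0$.

The implicit function theorem now gives, for $T\ge T_0$ and $\sigma\in J$, a solution $(w,p)$ that is unique in a fixed neighborhood of $(U,p_*)$. It is continuous in $(T,\sigma)$ and tends to $(U,p_*)$ as $T\to\infty$. Write $p=P(T,\sigma)$. The periodic extension of $w|_{\mathsf C_T}$ is a positive solution of (6.2). It decays exponentially in $x$, by comparison.

### Step 2. Asymptotics

Put $\sigma^0=\lim\lambda T^2$. This equals $\sigma$ if $d=3$ and $0$ if $d\ge4$. Define
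$$I(\sigma)=\frac{A^2}{2(2\pi)^N}\int_{\mathbb R^N}\frac{d\xi}{4\sinh^2\big(\frac12\sqrt{\sigma^0+|\xi|^2}\big)},\qquad
M(\sigma)=\begin{cases}\dfrac{A^2}{4\pi}\displaystyle\sum_{j\in\mathbb Z}\frac\sigma{\sigma+4\pi^2j^2},&d=3,\\[2mm] A^2\sigma/(8\pi^2),&d=4,\\[1mm] \sigma\int U^2,&d\ge5.\end{cases}$$

**Lemma 5.** *Let $T\to\infty$ with $\sigma$ convergent in $J$. For $i=1,2$, let $h_i\to h_i^0$ in $E_{a'}$, and put $w_i=\mathcal Gh_i$ and $c_i=A^{-1}\int h_i^0$. Then*
$$T^{d-1}\int_{y=T/2}(\nabla_xw_1\cdot\nabla_xw_2+\lambda w_1w_2)\to2c_1c_2I,\qquad T^{d-1}\int_{y=T/2}|w_1h_2|\to0,\tag{6.4}$$
$$T^{d-2}\lambda\int_{\mathsf C_T}w_1w_2\to\begin{cases}c_1c_2M,&d=3,4,\\ \sigma\int\mathcal G_0h_1^0\;\mathcal G_0h_2^0,&d\ge5.\end{cases}\tag{6.5}$$

*Proof.* Rescale to period one by $\tilde w_i(z)=T^{d-2}w_i(Tz)$ and $\tilde h_i(z)=T^dh_i(Tz)$. The $\tilde h_i$ are bounded in $L^1$, converge to $Ac_i\delta_0$, and satisfy $|\tilde h_i|\le CT^{d-a'}|z|^{-a'}$.

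Let $\mathcal F$ be the Fourier transform in $x$, and put $m=(\lambda T^2+|\xi|^2)^{1/2}$. Then
$$m\,\mathcal F\tilde w_i(\xi,\tfrac12)=\int_{-1/2}^{1/2}\frac{\cosh my}{2\sinh(m/2)}\,\mathcal F\tilde h_i(\xi,y)\,dy.$$
The function $1/m$ has a fixed locally square integrable majorant, because either $N\ge3$ or $m^2\ge\min J$.

The part of $\tilde h_i$ in $|z|>\frac14$ tends to $0$ in $L^1\cap L^2$. Its contribution therefore tends to $0$ in $L^2(d\xi)$: use the $L^1$ norm for $|\xi|\le1$ and the $L^2$ norm for $|\xi|>1$.

The contribution of the remaining part is at most $C(1+m^{-1})e^{-m/4}$. It converges pointwise to $Ac_i/\big(2\sinh\frac12\sqrt{\sigma^0+|\xi|^2}\big)$. Plancherel's theorem gives the first limit in (6.4). The second holds because, on $y=\frac12$, $\tilde w_1$ is bounded and $\tilde h_2\to0$ in $L^1$.

For (6.5), Plancherel's theorem on the cylinder gives
$$\int_{\mathsf C_T}w_1w_2=\frac1{(2\pi)^NT}\sum_j\int\frac{\hat h_1(\zeta)\overline{\hat h_2(\zeta)}}{(\lambda+|\zeta|^2)^2}\,d\xi,\qquad\zeta=(\xi,2\pi j/T).$$
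Here $\hat h_i$ is the Fourier transform of $h_i1_{\mathsf C_T}$. It converges uniformly to that of $h_i^0$.

The region $|\zeta|\ge\delta$ contributes $O(\delta^{-4})$, because the $h_i$ are bounded in $L^2$. This bound also controls the tail at infinity. So, by Riemann sums, the contribution of this region converges to the corresponding integral over $\mathbb R^d$.

On $|\zeta|<\delta$, integration in $\xi$ shows that the total mass of the weight is as follows.

* For $d=3$, it is $\frac T{4\pi}\sum_j(\sigma+4\pi^2j^2)^{-1}+O_\delta(1)$.
* For $d=4$, it is $\frac1{8\pi}\sum_{|j|\le T}(\lambda T^2+4\pi^2j^2)^{-1/2}+O_\delta(1)\sim\frac{\log T}{8\pi^2}$.
* For $d\ge5$, it is at most $C\delta^{d-4}+o(1)$.

Let $T\to\infty$ and then $\delta\to0$. ∎

Let $H_w=\int_{y=T/2}\big(\frac12|\nabla_xw|^2+\frac\lambda2w^2-\frac{w^{p+1}}{p+1}\big)$. Multiplying (6.2) by $z\cdot\nabla w$ and by $w$ gives the Pohozaev identity
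$$TH_w=\varepsilon(p)\int_{\mathsf C_T}w^{p+1}+\lambda\int_{\mathsf C_T}w^2,\qquad\varepsilon(p)=\frac{d-2}2-\frac d{p+1}.$$
Note that $\varepsilon(p)$ has the sign of $p-p_*$. Apply Lemma 5 with $h_1=h_2=w^p$. Uniformly in $\sigma\in J$,
$$T^{d-1}H_w\to I(\sigma),\qquad T^{d-2}\,\varepsilon(P(T,\sigma))\to\frac{I(\sigma)-M(\sigma)}{\int U^{p_*+1}}.\tag{6.6}$$

For $d\ge4$, $I$ is a positive constant and $M$ is linear in $\sigma$. For $d=3$, direct integration gives
$$I-M=-\frac{A^2}{4\pi}\log\Big(2\sinh\frac{\sqrt\sigma}2\Big).$$
In every case $I-M$ is positive on an interval $(0,\sigma_*)$ and vanishes at $\sigma_*$. On this interval put
$$\mathcal H(\sigma)=\frac{I(\sigma)}{\sqrt\sigma\,(I(\sigma)-M(\sigma))^\beta},\qquad\beta=1\ \ (d=3),\qquad\beta=\frac d{2(d-2)}\ \ (d\ge4).$$
Then $\mathcal H\to\infty$ at both ends of $(0,\sigma_*)$. We now fix $J=[\sigma_-,\sigma_+]\subset(0,\sigma_*)$ and an interior point $\bar\sigma$ with
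$$\mathcal H(\bar\sigma)<\min\{\mathcal H(\sigma_-),\mathcal H(\sigma_+)\}.\tag{6.7}$$

### Step 3. Admissibility

The function $u(z)=\lambda^{-1/(p-1)}w(z/\sqrt\lambda)$ solves (1.2) and has period $L=T\sqrt\lambda$. We show that it is admissible for large $T$. Condition (c) holds because $w\to U$ in $C^2_{\rm loc}$.

The compact operators $\mathcal G\,pw_+^{p-1}$ on $E_a$ converge in norm to $\mathcal G_0\,p_*U^{p_*-1}$. The range of the limit lies in $\dot H^1$, so its spectrum in $[1,\infty)$ is the one recalled above.

By the Birman–Schwinger principle, the eigenvalues of $\mathcal G\,pw_+^{p-1}$ above $1$ count the negative periodic eigenvalues of
$$\mathcal L_w=-\Delta+\lambda-pw^{p-1},$$
and the eigenvalue $1$ corresponds to the kernel. So $\mathcal L_w$ has at most one nonpositive eigenvalue on odd functions, and at most two on even functions. In particular (b) holds, and the odd kernel is $\mathbb Rw_y$.

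It remains to exclude an even kernel. Suppose $\mathcal L_wv=0$ with $v\neq0$ even and periodic, along a sequence $T\to\infty$ with $\sigma$ convergent. After normalization, $v\to Z$ in $E_a$.

The function $w^\sharp=z\cdot\nabla w+\frac2{p-1}w$ satisfies $\mathcal L_ww^\sharp=-2\lambda w$, and $w^\sharp_y=\frac T2w_{yy}$ on $y=T/2$. Green's formula on $\mathsf C_T$ gives
$$0=T\int_{y=T/2}vw_{yy}-2\lambda\int_{\mathsf C_T}vw.$$
Substitute $w_{yy}=-\Delta_xw+\lambda w-w^p$, and apply Lemma 5 with $h_1=pw^{p-1}v$ and $h_2=w^p$. By (6.1), $T^{d-2}$ times the right side tends to
$$-(d-2)I+\min(d-2,2)\,M\le-(d-2)(I-M)<0.$$
This contradiction proves (a).

### Step 4. The energy has an interior minimum

Enlarge $T_0$ so that, on $[T_0,\infty)\times J$, all solutions are admissible and $P>p_*$. This is possible by (6.6). For $p_*<p<\min_JP(T_0,\cdot)$, consider
$$\Sigma_p=\{(T,\sigma)\in[T_0,\infty)\times J:\ P(T,\sigma)=p\}.$$
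This set is compact and avoids $T=T_0$. By the intermediate value theorem it contains a point with $\sigma=\bar\sigma$.

As $p\downarrow p_*$, we have $T\to\infty$ uniformly on $\Sigma_p$. By (6.6),
$$T^{d-2}\sim\frac{I(\sigma)-M(\sigma)}{\varepsilon(p)\int U^{p_*+1}}.$$
In particular $(p-p_*)\log\lambda\to0$. Hence
$$H(u)=\lambda^{\frac{d-3}2-\frac2{p-1}}H_w\sim\sigma^{-1/2}I(\sigma)\,\lambda_T^{-1/2}T^{1-d}.$$
The factor $\lambda_T^{-1/2}T^{1-d}$ equals $T^{-1}$ for $d=3$, $T^{-2}\sqrt{\log T}$ for $d=4$, and $T^{-d/2}$ for $d\ge5$. Substituting the asymptotics of $T$, we obtain
$$H(u)=C(p)\big(\mathcal H(\sigma)+o(1)\big)\quad\text{uniformly on }\Sigma_p,\tag{6.8}$$
where $C(p)>0$ does not depend on $\sigma$.

Fix $p>p_*$ close to $p_*$. Start at a point of $\Sigma_p$ with $\sigma=\bar\sigma$, and continue the corresponding solution as a curve $u_L$. Along it, define
$$\lambda=u_L(0)^{1-p},\qquad T=L/\sqrt\lambda,\qquad\sigma=\lambda/\lambda_T.$$
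By the uniqueness in Step 1, $(T,\sigma)$ stays in $\Sigma_p$ as long as $\sigma\in J$, and $u_L$ is the solution constructed there.

The set $\Sigma_p$ is compact and all its solutions are admissible. So the curve continues, both for decreasing and for increasing $L$, until $\sigma$ reaches $\partial J$. Let $L_-$ and $L_+$ be the periods at which this happens.

By (6.7) and (6.8), the energy at the starting point is smaller than both $H(L_-)$ and $H(L_+)$. Proposition 4 applies, and Theorem B follows. ∎
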